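# On nonlinear gravitational memory in odd spacetime dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that gravitational waves leave a displacement memory at the Coulombic order $r^{3-d}$ in full general relativity, in every odd spacetime dimension $d\geq5$. The result holds for all small, asymptotically Schwarzschild vacuum data and assumes no expansion in $1/r$. We express the memory of freely falling masses in closed form in terms of the radiated energy, and also determine the scattering of all distant timelike geodesics and the lightray integral of the metric. In odd dimensions the memory is carried by a tail proportional to the Weinberg soft factor. The curvature of this tail decays as $t^{1-d}$, three powers more slowly than in the linear theory with localized data. It determines the memory at any fixed ratio of retarded time to distance, however small.

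## 1 Introduction

A burst of gravitational radiation permanently displaces freely falling masses [1]. Part of the displacement is sourced by the energy of the radiation itself [2]. In four dimensions this nonlinear memory is the strain

$$
\Delta^{\rm TF}_{AB}=\frac{16\pi G_N}{r}\,(D_AD_B)^{\rm TF}\frac{1}{\Lambda(\Lambda-2)}\,\hat{\mathcal F},\qquad \Lambda\equiv-D^2 . \tag{1.1}
$$

Here $D$ is the derivative on the unit sphere, TF denotes the trace-free part, and $\hat{\mathcal F}$ is the $\ell\geq2$ part of the energy $\mathcal F^+$ radiated per unit solid angle.

In even dimensions $d>4$, memory appears at the Coulombic order $r^{3-d}$ [3,4]. In odd dimensions, Satishchandran and Wald showed that it vanishes at this order when the fields are expanded in $1/r$ at fixed retarded time $u$ [4,5].

Raclariu and Xiong [6] recently found that an electromagnetic memory survives in odd $d$ if the field is integrated along a light ray before $r$ is sent to infinity. Their sources are prescribed particles of constant momenta, their probe is null, and their measurement requires $u\gg r$. They outline the extension to linearized gravity and expect the effect to persist for timelike probes.

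In this paper we establish the effect for timelike probes in the nonlinear theory. For every vacuum spacetime with $d\geq5$ that evolves from the small data specified in Section 3.1, we prove the following.

1. **Displacement memory.** Masses released from rest at large $r$ end up on straight lines. After their uniform drift is removed, they retain the strain
$$
\boxed{\Delta^{\rm TF}_{AB}=\frac{8\pi G_N}{r^{d-3}}\,(D_AD_B)^{\rm TF}\frac{(d-2)\Lambda+4(d-4)}{\Lambda(\Lambda+d-4)(\Lambda+2d-10)}\,\hat{\mathcal F}+o(r^{3-d}).} \tag{1.2}
$$
This is nonzero whenever the emission is anisotropic. Formally setting $d=4$ gives (1.1).

2. **General probes.** The scattering of every distant timelike geodesic, and the lightray integral of the metric, are fixed at Coulombic order by the incoming and outgoing energy fluxes.

3. **A nonlinear tail.** At any fixed position, as $t\to\infty$,
$$
\boxed{R_{titj}=-c_d\,G_N\frac{Q_{ij}}{t^{d-1}}+o(t^{1-d}),\qquad c_d=\frac{2(d-3)(d-4)}{\pi^{d/2-2}\,\Gamma(3-\frac d2)},} \tag{1.3}
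$$
where $Q_{ij}=\int d\Omega\,\hat{\mathcal F}(\omega)\,\omega_i\omega_j$. The constant $c_d$ vanishes for even $d$ and is nonzero for odd $d$. There are arbitrarily small data with $Q_{ij}\neq0$.

4. **Measurement in a short time.** In odd $d$, the tidal field on one large sphere, at any fixed $u/r>0$, determines $\hat{\mathcal F}$ and hence the memory.

We build on several earlier ideas. The order of limits is that of [6]. In four dimensions, Herdegen [7] had noted that the time integral and the large-$r$ limit do not commute. The closest nonlinear result is due to Lindblad [8]. He showed in $d=4$ that the metric inside the light cone is governed by a source on the cone, quadratic in the radiation field, and we adapt his description of that source. Global existence for small data is known [9,10], as is the existence of the radiation field for $d\geq5$ [11].

Linear tails in odd dimensions were computed in [12]. Nonlinear tails in even dimensions are studied in [13,14]; see also [15] for recent work on gravitational tails. To our knowledge, (1.2) and (1.3) are new for odd $d$.

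Section 2 explains the mechanism in electromagnetism. Section 3 determines the large-scale limit of a radiating vacuum spacetime, and Section 4 derives the memory. Section 5 relates it to the soft factor and obtains the tail. Section 6 concerns measurement, and Section 7 discusses the scope of the results. The estimates and longer computations are in Appendices A–F.

## 2 The memory integral along an arbitrary line

Let $d=2m+2$, so that $m\geq3/2$. We write $x=(t,\vec x)$, $\vec x=r\hat x$, $u=t-r$ and $v=t+r$. For a unit vector $\omega$ we set $k=(1,\omega)$. We also define

$$
L_1=\Lambda+d-4,\qquad L_2=\Lambda+2d-10 .
$$

The retarded solution of $\Box G_R=-\delta^{(d)}$ is

$$
G_R(x)=\frac{\Theta(t)}{2\pi^m}f_{-m}(-x^2),\qquad f_a(\sigma)=\frac{\sigma_+^a}{\Gamma(a+1)}, \tag{2.1}
$$

where the distributions $f_a$ are extended to all $a$ by $f_a'=f_{a-1}$. Let $G_n$ be the decaying solution of $\nabla^2G_n=-\delta^{(n)}$ on $\mathbb R^n$.

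Consider a probe on the line $b+\tau p$. On functions that are constant along $p$, the wave operator reduces to a Laplacian $\nabla_\perp^2$. For timelike $p$ it acts on $p^\perp\simeq\mathbb R^{d-1}$. For null $p$ it acts on the transverse $\mathbb R^{d-2}$ of each null plane. The method of descent gives

$$
\mathcal G_p(x)\equiv\int d\tau\,G_R(x+\tau p)=
\begin{cases}
G_{d-1}(x_\perp)/\sqrt{-p^2}, & p^2<0,\\
\delta(p\cdot x)\,G_{d-2}(x_\perp), & p^2=0 .
\end{cases} \tag{2.2}
$$

The parity of $d$ has dropped out, which is why the integrated effect has the same form in all dimensions.

As an illustration, take charges $Q_i$ on smooth timelike worldlines $z_i$, arbitrary in a bounded region and straight outside it. Let a probe of charge $q$ avoid these worldlines and not be parallel to their ends. To first order in $q$ its kick is $\Delta p_\mu=\partial\chi_{\rm em}/\partial b^\mu$, where

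$$
\chi_{\rm em}=q\int d\tau\,p\cdot A=q\sum_iQ_i\int p\cdot dz_i\;\mathcal G_p(b-z_i). \tag{2.3}
$$

For null $p$ this equals $-q\sum_iQ_iG_{d-2}(b_\perp-z^*_{i\perp})$, where $z_i^*$ is the point at which the charge crosses the null plane of the probe. The memory formula of [6] is therefore exact at finite distance and for accelerated sources.

For a probe at rest we use $-\nabla^2(r^{4-d}f(\hat x))=r^{2-d}L_1f$, which implies

$$
\int d\Omega\,f(\omega)\int_0^\infty ds\,G_{d-1}(\vec x-s\omega)=r^{4-d}(L_1^{-1}f)(\hat x). \tag{2.4}
$$

An end of a worldline that recedes in the direction $\omega_i$ with speed $\beta_i$ thus contributes $-q(Q_i/\beta_i)\,r^{4-d}L_1^{-1}\delta(\hat x,\omega_i)$ to (2.3) at large $r$. Timelike probes see a Coulombic effect, but it depends on the speeds as well as the charges. The $d=4$ version of (2.3) for a static probe appears in [7], and $L_1$ is familiar from electromagnetic memory in even dimensions [16].

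## 3 Gravitational fields sourced by radiation

### 3.1 Setup

Let $g=\eta+h$ be a vacuum metric on $\mathbb R^d$ in harmonic coordinates. The field equations and the gauge condition read [9]

$$
g^{\alpha\beta}\partial_\alpha\partial_\beta h_{\mu\nu}=\tfrac14\partial_\mu h^\alpha_\alpha\,\partial_\nu h^\beta_\beta-\tfrac12\partial_\mu h^{\alpha\beta}\partial_\nu h_{\alpha\beta}+\mathcal Q_{\mu\nu}(\partial h,\partial h)+O(h\,\partial h\,\partial h), \tag{3.1}
$$

$$
\partial^\mu\big(h_{\mu\nu}-\tfrac12\eta_{\mu\nu}h^\alpha_\alpha\big)=O(h\,\partial h). \tag{3.2}
$$

Here $\mathcal Q$ is a sum of null forms: it vanishes when both derivatives are replaced by the same null covector.

We take smooth data at $t=0$ that satisfy the constraints and (3.2). With $\langle r\rangle=\sqrt{1+r^2}$, we require

$$
|\nabla^jh|+\langle r\rangle|\nabla^j\partial_th|\leq C_j\langle r\rangle^{3-d-j}\quad\text{for all }j, \tag{3.3}
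$$

where the first $j_0(d)$ constants are sufficiently small. We also require $h=h^M+o(r^{3-d})$ and $\partial_th=o(r^{2-d})$, where

$$
h^M_{\mu\nu}=16\pi G_NM\,\Pi_{\mu\nu}\,G_{d-1}(\vec x),\qquad \Pi_{\mu\nu}=U_\mu U_\nu+\frac{\eta_{\mu\nu}}{d-2},\qquad U=(1,\vec0), \tag{3.4}
$$

is the linearized Schwarzschild field. Appendix F constructs such data.

Let $\hat Z$ denote a Lorentz generator or the dilation $x\cdot\partial$, and let $Z$ denote one of these or a translation. Define

$$
\rho=1+|t|+r,\qquad w=1+\big||t|-r\big|,
$$

and fix $0<\delta<\frac12$. We show in Appendix A that the solution is global and that, for every product $Z^I$,

$$
|\partial^jZ^Ih|\lesssim\rho^{-m}w^{-j-\delta}. \tag{3.5}
$$

### 3.2 The effective source

Define $S$ by the exact equation $\Box h_{\mu\nu}=-16\pi G_NS_{\mu\nu}$. By (3.1) and (3.5),

$$
|Z^IS|\lesssim\rho^{-2m}w^{-2-2\delta}. \tag{3.6}
$$

We show in Appendix B that the news $N_{\mu\nu}=\lim_{v\to\infty}\partial_u(r^mh_{\mu\nu})$ exists. The outgoing energy per solid angle is

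$$
\mathcal F^+(\omega)=\frac1{32\pi G_N}\int du\,N_{AB}N^{AB}(u,\omega), \tag{3.7}
$$

where $A,B$ are orthonormal indices on the sphere. Let $\mathcal F^-(\omega)$ be the corresponding incoming energy that travels in the direction $\omega$.

To isolate the Coulombic order, we rescale $t$ and $r$ together:

$$
h^\lambda(x)=\lambda^{d-3}h(\lambda x),\qquad S^\lambda(x)=\lambda^{d-1}S(\lambda x).
$$

By (3.6), each $\hat Z^IS^\lambda$ is bounded in $L^1_{\rm loc}$. Appendix B also shows that, as $\lambda\to\infty$,

$$
S^\lambda\to T^++T^-,\qquad T^\pm_{\mu\nu}=\int d\Omega\,\mathcal F^\pm k_\mu k_\nu\int_0^\infty ds\,\delta^{(d)}(x\mp sk), \tag{3.8}
$$

against continuous test functions of compact support. On large scales, the nonlinearity acts as a cloud of massless particles.

### 3.3 The Coulombic field

We claim that $h^\lambda$ converges as a distribution, and with all derivatives locally uniformly away from the cone $|t|=r$. For $t>0$ the limit is

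$$
h^0=h^M+16\pi G_N\,G_R*\Big[T^+-M\,\Pi\,\Theta(t)\,\delta^{(d-1)}(\vec x)\Big]. \tag{3.9}
$$

For $t<0$ it is the time-reversed expression with $T^-$. In particular, $h^0=h^M$ for $r>|t|$.

To prove this, write

$$
\Box(\Theta(t)h^\lambda)=-16\pi G_N\Theta(t)S^\lambda-\delta(t)\,\partial_th^\lambda|_{t=0}-\delta'(t)\,h^\lambda|_{t=0}. \tag{3.10}
$$

The bounds $r^{3-d}$ and $r^{2-d}$ from (3.3) are locally integrable on $\mathbb R^{d-1}$. The rescaled data therefore tend to $(h^M,0)$ in $L^1_{\rm loc}$. Convolution with $G_R$ is continuous on distributions supported in $t\geq0$, so (3.8) gives (3.9).

Next apply (3.10) to $\hat Z^Ih^\lambda$. Its data obey the same bounds, because (3.1) eliminates higher time derivatives. The right-hand side is thus locally bounded as a distribution of order one. Since $G_R$ has finite order, all the $\hat Z^Ih^\lambda$ are bounded in a Sobolev space $H^{-s}_{\rm loc}$ with $s$ independent of $I$.

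Away from the cone the fields $\hat Z$ span the tangent space. There $h^\lambda$ is bounded in every $H^j_{\rm loc}$, hence in every $C^j$. The Arzelà–Ascoli theorem upgrades the convergence as claimed.

Finally, the rescaled right-hand side of (3.2) is $O(\lambda^{-1})$ in $L^1_{\rm loc}$, so $h^0$ satisfies the linear gauge condition. Evaluated on (3.9), the left-hand side of (3.2) equals $16\pi G_NG_R(x)\big(\int d\Omega\,\mathcal F^+k_\nu-MU_\nu\big)$. Therefore

$$
\mathcal F^+=\frac{M}{\Omega_{d-2}}+\hat{\mathcal F}, \tag{3.11}
$$

where $\Omega_{d-2}$ is the area of the unit sphere and $\hat{\mathcal F}$ contains only harmonics with $\ell\geq2$.

## 4 Coulombic memory from Einstein's equations

### 4.1 Timelike and null memory integrals

The gravitational analog of (2.3) is

$$
\chi(b,p)=\frac12\int d\tau\,h_{\mu\nu}(b+\tau p)\,p^\mu p^\nu . \tag{4.1}
$$

We consider future-directed timelike lines that miss the origin, and future-directed null lines with $p\cdot b<0$. The latter are the light rays used in [6]. We will show that

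$$
\lambda^{d-4}\chi(\lambda b,p)\to\chi^++\chi^-,\qquad
\chi^\pm=8\pi G_N\int d\Omega\,\mathcal F^\pm(k\cdot p)^2\int_0^\infty ds\,\mathcal G_p(b\mp sk), \tag{4.2}
$$

locally uniformly on each family of lines, with all derivatives.

By (3.5), the integral (4.1) and its $b$-derivatives converge absolutely, and $\chi\to0$ as $|b_\perp|\to\infty$. Integrating the field equation along the line gives

$$
\nabla_\perp^2\chi=-8\pi G_N\Sigma,\qquad \Sigma(b,p)=\int d\tau\,S_{\mu\nu}p^\mu p^\nu . \tag{4.3}
$$

Let $\chi^\lambda$ and $\Sigma^\lambda$ be built from $h^\lambda$ and $S^\lambda$, so that $\chi^\lambda$ is the left-hand side of (4.2). Appendix C gives, uniformly in $\lambda$,

$$
|\Sigma^\lambda|\lesssim|b_\perp|^{2-d}\quad(p^2<0),\qquad |\Sigma^\lambda|\lesssim\langle b_\perp\rangle^{-3}\quad(p^2=0). \tag{4.4}
$$

For $d\geq5$ these bounds are integrable against $G_{d-1}$ and $G_{d-2}$ respectively. By Liouville's theorem, $\chi^\lambda$ is the Newtonian potential of $8\pi G_N\Sigma^\lambda$. It is therefore locally bounded, uniformly in $\lambda$.

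Lorentz transformations, dilations and affine changes of $\tau$ act transitively on each family of lines. Differentiating along the first two replaces $h$ by a Lie derivative $\mathcal L_{\hat Z}h$, which obeys the same estimates. The third only rescales $\chi$ and $\Sigma$. Hence all derivatives of $\chi^\lambda$ and $\Sigma^\lambda$ are locally bounded.

For $b$ in a compact set, the part of $\Sigma^\lambda$ from large $|\tau|$ is $O(\lambda^{-1})$ by (3.6). Equation (3.8) then shows that $\Sigma^\lambda$ tends to the line integral of $T^++T^-$ as a distribution. The derivative bounds make this convergence pointwise. Dominated convergence in the Newtonian potential, together with the derivative bounds on $\chi^\lambda$, proves (4.2).

For null $p$ only the outgoing flux contributes:

$$
\lim_{\lambda\to\infty}\lambda^{d-4}\chi(\lambda b,p)=8\pi G_N\int d\Omega\,\mathcal F^+\,|k\cdot p|\;G_{d-2}\Big(b_\perp-\frac{p\cdot b}{p\cdot k}\,k_\perp\Big). \tag{4.5}
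$$

This is the lightray memory of [6] in full general relativity. It is strictly positive when $M>0$.

### 4.2 Geodesic scattering

A real probe does not move on a straight line. It also crosses radiation of amplitude $r^{-m}$, far larger than the effect we seek. Appendix D shows that the resulting nonlinear corrections are nevertheless subleading.

A timelike geodesic with incoming asymptote $b+\tau p$, where $b$ is of order $\lambda$, has an outgoing asymptote $b+\Delta b+\tau(p+\Delta p)$ with

$$
\Delta p_\mu=\frac{\partial\chi}{\partial b^\mu}+o(\lambda^{3-d}),\qquad
\Delta b^\mu=-\frac{\partial\chi}{\partial p_\mu}+o(\lambda^{4-d}). \tag{4.6}
$$

These estimates may be differentiated with respect to $b/\lambda$ and $p$. By (4.2) we may replace $\chi$ with $\chi^++\chi^-$. The fluxes therefore determine the whole scattering map at Coulombic order.

### 4.3 Displacement memory

To isolate the outgoing burst, we release masses from rest at $t=0$, meaning along the normal to that slice. Equation (4.6) then holds with $\chi$ replaced by $\chi^>$, the integral (4.1) over $\tau>0$.

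Write $h_{pp}=h_{\mu\nu}p^\mu p^\nu$. For $p^2=-1$,

$$
\nabla_\perp^2\chi^>=-8\pi G_N\int_0^\infty d\tau\,S_{pp}-\tfrac12\,p\cdot\partial h_{pp}(b),\qquad p\cdot\partial_b\chi^>=-\tfrac12h_{pp}(b).
$$

On the plane $p\cdot b=0$, Section 3.3 shows that the new source term is $O(\langle b\rangle^{2-d})$ and that its scaling limit depends only on $h^M$. The same holds for Lie derivatives of $h$. The argument of Section 4.1 therefore applies. The limit of $\chi^>$ is $\chi^+$ plus a rotationally invariant term proportional to $M$.

The mass released at $\vec x$ thus approaches a line $\vec x+\vec a(\vec x)+t\,\vec V(\vec x)$. Up to spherically symmetric terms, Appendix E finds at leading order

$$
\begin{aligned}
V_i&=8\pi G_N\,r^{3-d}\,\big[D_i-(d-4)\hat x_i\big]L_1^{-1}\hat{\mathcal F},\\
a_i&=-8\pi G_N\,r^{4-d}\,L_1^{-1}\big[D_i\hat{\mathcal F}-(d-1)\hat x_i\hat{\mathcal F}\big].
\end{aligned} \tag{4.7}
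$$

Here $D_i$ is the gradient on the sphere viewed as a Cartesian vector, and $L_1^{-1}$ acts on each Cartesian component.

At late times the strain between neighboring masses is $\Delta_{ij}+u\,\partial_{(i}V_{j)}$, where

$$
\Delta_{ij}\equiv\partial_{(i}a_{j)}+r\,\partial_{(i}V_{j)} . \tag{4.8}
$$

The term proportional to $u$ is a uniform drift at a rate $O(r^{2-d})$. Null sources produce such relative velocities in four dimensions too [17]. The memory $\Delta_{ij}$ is the offset that remains when the drift is extrapolated back to the arrival of the burst. Its definition uses only the initial slice and the final asymptotes.

With $\Psi=8\pi G_N(\Lambda L_1L_2)^{-1}\hat{\mathcal F}$, the non-spherical part of $\Delta_{ij}$ is traceless at leading order, and its components are

$$
\begin{aligned}
r^{d-3}\Delta_{rr}&\to(d-3)(d-4)(d-6)\,\Lambda\Psi,\\
r^{d-3}\Delta_{rA}&\to-(d-3)(d-4)\,D_A(\Lambda+2)\Psi,\\
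r^{d-3}\Delta^{\rm TF}_{AB}&\to(D_AD_B)^{\rm TF}\big[(d-2)\Lambda+4(d-4)\big]\Psi .
\end{aligned} \tag{4.9}
$$

Spherically symmetric terms cannot contribute to the last line, which proves (1.2). Every operator in that line is injective on harmonics with $\ell\geq2$, so the memory vanishes only if $\hat{\mathcal F}=0$.

## 5 Soft factor and nonlinear tail

We now evaluate (3.9) inside the future light cone. The isotropic part of (3.11), together with the mass terms, gives a smooth, spherically symmetric solution of the linearized vacuum equations. By the linearized Birkhoff theorem its curvature is that of a constant mass. Smoothness at $r=0$ forces this mass to vanish.

For the remainder, (2.1) gives

$$
\int_0^\infty ds\,G_R(x-sk)=\frac{f_{1-m}(-x^2)}{4\pi^m(-k\cdot x)} .
$$

The anisotropic part of $h^0$ is therefore

$$
\hat h_{\mu\nu}(x)=\frac{4G_N\,(-x^2)^{1-m}}{\pi^{m-1}\Gamma(2-m)}\int d\Omega\,\hat{\mathcal F}(\omega)\,\frac{k_\mu k_\nu}{-k\cdot x},\qquad t>r. \tag{5.1}
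$$

The integral is Weinberg's soft factor [18] for the emitted gravitons, with the soft momentum replaced by the position $x$. The corresponding linear field of point particles was found in [6], and its behavior near the cone is the tail studied in [5,19]. Here it arises as the actual asymptotics of a nonlinear solution.

By Section 3.3 the convergence to $h^0$ holds with derivatives, so the nonlinear terms in the curvature are negligible. Let $\sigma=t^2-r^2$. Uniformly for $r\leq\theta t$ with $\theta<1$,

$$
R_{\mu\nu\alpha\beta}=-\frac{2G_N}{\pi^{m-1}\Gamma(2-m)}\int\frac{d\Omega\,\hat{\mathcal F}}{-k\cdot x}\,(k_\mu\partial_\nu-k_\nu\partial_\mu)(k_\alpha\partial_\beta-k_\beta\partial_\alpha)\,\sigma^{1-m}+o(t^{1-d}). \tag{5.2}
$$

We used that $k_\mu\partial_\nu-k_\nu\partial_\mu$ annihilates $k\cdot x$.

For the $titj$ component at $\vec x=0$, the derivatives give $2(m-1)t^{-2m}[(2m-1)\omega_i\omega_j+\delta_{ij}]$. Since $\hat{\mathcal F}$ has zero mean, this proves (1.3). In five dimensions, for example,

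$$
R_{titj}=-\frac{4G_N}{\pi}\,\frac{Q_{ij}}{t^4}+o(t^{-4}).
$$

Appendix F gives arbitrarily small data with $Q_{ij}\neq0$, so the rate $t^{1-d}$ is sharp for odd $d$. The linearized curvature of the same data is $O(t^{-d-2})$, in agreement with the $\ell=2$ law of [12]. However weak the wave, the nonlinear tail eventually dominates.

For even $d\geq6$ the factor $1/\Gamma(2-m)$ vanishes. The anisotropic Coulombic field is then supported on the cone, and the memory is acquired as the burst passes. For odd $d$ the field fills the cone and acts over times $u\sim r$. This is consistent with [4], where $r\to\infty$ is taken at fixed $u$.

## 6 Measuring the memory effect

Let $\mu=\omega\cdot\hat x$ and $\kappa=t-r\mu$. For the $trtr$ component, the derivatives in (5.2) give

$$
4m(m-1)\sigma^{-m-1}(t\mu-r)^2+2(m-1)\sigma^{-m}(1-\mu^2).
$$

We now use the identities

$$
(t\mu-r)^2=\kappa^2-\sigma(1-\mu^2),\qquad r^2(1-\mu^2)=\kappa(t+r\mu)-\sigma .
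$$

The expression becomes $(d-3)(d-4)\sigma^{1-m}/r^2$, plus $\kappa$ times a polynomial of degree one in $\mu$. The latter drops out against $\hat{\mathcal F}/\kappa$. Hence, as $r\to\infty$ at fixed $u/r>0$,

$$
R_{trtr}=-c_dG_N\,\frac{(t^2-r^2)^{1-m}}{r^2}\int d\Omega\,\frac{\hat{\mathcal F}(\omega)}{t-\omega\cdot\vec x}+o(r^{1-d}). \tag{6.1}
$$

By the Funk–Hecke and Rodrigues formulas, the integral acts on harmonics of degree $\ell$ as a positive multiple of

$$
\int_{-1}^1d\mu\,(1-\mu^2)^{\ell+m-1}\,\frac{\ell!\,r^\ell}{(t-r\mu)^{\ell+1}}>0 .
$$

For odd $d$, (6.1) can therefore be inverted harmonic by harmonic. Radial tidal detectors on one large sphere, read at one time, determine $\hat{\mathcal F}$ and hence (4.9). Any fixed $u/r>0$ suffices, whereas the protocol of [6] requires $u/r\to\infty$.

Equation (6.1) also provides a check on (4.9). In $d=5$, take $\hat{\mathcal F}=Y_\ell$ and $t=r\cosh\alpha$. The expansion of $(\cosh\alpha-\mu)^{-1}$ in Chebyshev polynomials of the second kind gives

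$$
R_{trtr}\simeq-\frac{16\pi G_N}{r^4}\,\frac{e^{-(\ell+1)\alpha}}{(\ell+1)\sinh\alpha}\,Y_\ell . \tag{6.2}
$$

The offset produced by this tidal field through geodesic deviation is

$$
\int_r^\infty dt\,(t-r)\,R_{trtr}=-\frac{16\pi G_N}{r^2}\,\frac{Y_\ell}{\ell(\ell+1)^2(\ell+2)} .
$$

This equals $\Delta_{rr}$ in (4.9), since $L_1=(\ell+1)^2$ and $L_2=\ell(\ell+2)$ in $d=5$.

## 7 Discussion

A single formula describes nonlinear memory in all dimensions $d\geq5$. The parity of $d$ affects only how the memory is accumulated.

Smallness of the data entered only through the global harmonic chart and the estimate (3.5). Our results apply to any solution that has these properties and the stated behavior at $t=0$. We have not treated black holes or massive matter. We expect them to add timelike worldlines to (3.8), but a proof would require decay estimates beyond those given here. We also have not addressed whether (4.7) is generated by an asymptotic symmetry in odd dimensions.

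## A Decay estimates

By time reversal it suffices to consider $t\geq0$. We use the standard facts that $|\partial\phi|\lesssim w^{-1}\sum|Z\phi|$, and that derivatives tangent to the outgoing cones are bounded by $\rho^{-1}\sum|Z\phi|$. It is thus enough to prove (3.5) for $j=0$.

### A.1 Global existence and weak decay

We follow the weighted energy method of [9,10], which simplifies for $m>1$. Let $W=w^{1+2\delta}$ for $r>t$ and $W=1$ otherwise. Set

$$
E_N(t)=\sum_{|I|\leq N}\|W^{1/2}\partial Z^Ih(t)\|_{L^2}.
$$

These energies are finite at $t=0$ by (3.3). The weighted Klainerman–Sobolev inequality, followed by radial integration from infinity, gives

$$
|\partial Z^Ih|+w^{-1}|Z^Ih|\lesssim E_{|I|+d}\;\rho^{-m}w^{-1/2}W^{-1/2}. \tag{A.1}
$$

Since $\partial_r(r^{2m}W/w)\gtrsim r^{2m}W/w^2$, integration by parts gives the Hardy inequality

$$
\|W^{1/2}\phi/w\|_{L^2}\lesssim\|W^{1/2}\partial_r\phi\|_{L^2}.
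$$

Commute (3.1) with $Z^I$ for $|I|\leq N$. The result bounds $g^{\alpha\beta}\partial_\alpha\partial_\beta Z^Ih$ by products of two factors of the form $|\partial Z^Jh|+w^{-1}|Z^Jh|$. Both factors have $|J|\leq N$, and one has $|J|\leq(N+1)/2$.

In the energy identity with multiplier $W\partial_t$, the flat term containing the derivative of $W$ has a favorable sign. The metric errors are $O(|\partial h|+|h|/w)$ times the weighted energy density. Thus

$$
E_N(t)\lesssim E_N(0)+\int_0^tdt'\,(1+t')^{-m}E_{N'}E_N,\qquad N'=\Big\lfloor\frac{N+1}2\Big\rfloor+d,
$$

with a constant that stays bounded while $E_{N'}$ does.

Since $m>1$, a continuity argument bounds $E_{2d+2}$ for small data and gives global existence. Grönwall's inequality then bounds every higher $E_N$ by induction. Equation (A.1) now proves (3.5) for $u\leq1$, and gives everywhere

$$
|\Box Z^Ih|\lesssim\rho^{-2m}w^{-1}. \tag{A.2}
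$$

### A.2 Interior decay

We use the fractional Morawetz multiplier of [20]. Let $\phi$ be a component of $Z^Ih$, and set $\Phi=r^m\phi$ and $F=-r^m\Box\phi$. Then

$$
4\Phi_{uv}+r^{-2}\big(\Lambda+m(m-1)\big)\Phi=F. \tag{A.3}
$$

Let $\gamma=1+2\delta\in(1,2)$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product on the sphere, and set

$$
e=\frac{1}{2r^2}\big(\Phi,(\Lambda+m(m-1))\Phi\big)\geq0 .
$$

Multiplying (A.3) by $v^\gamma\Phi_v+|u|^\gamma\Phi_u$ gives

$$
\partial_u\big(2v^\gamma\|\Phi_v\|^2+|u|^\gamma e\big)+\partial_v\big(2|u|^\gamma\|\Phi_u\|^2+v^\gamma e\big)+Be=\big(F,\,v^\gamma\Phi_v+|u|^\gamma\Phi_u\big),
$$

$$
B=\frac{v^\gamma-|u|^\gamma}{r}-\gamma\big(v^{\gamma-1}+\operatorname{sgn}(u)|u|^{\gamma-1}\big).
$$

For $u\geq0$, concavity of $s^{\gamma-1}$ gives $B\geq0$. For $u=-sv$ with $0<s\leq1$, $B$ is a positive multiple of $(2-\gamma)(1-s^\gamma)+\gamma(s^{\gamma-1}-s)\geq0$.

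Integrate over $\{t\geq0,\ u\leq u_0,\ v\leq v_0\}$. The terms on the axis vanish because $m>1$. Let $\mathcal E^2$ be the supremum of the fluxes through the null boundaries, first over bounded $v_0$. The Cauchy–Schwarz inequality gives

$$
\mathcal E\lesssim\mathcal E_{\rm data}+\int du\Big(\int_{|u|}^\infty dv\,v^\gamma\|F\|^2\Big)^{1/2}+\int dv\Big(\int_{-v}^{v}du\,|u|^\gamma\|F\|^2\Big)^{1/2}.
$$

By (A.2), $\|F\|\lesssim\langle v\rangle^{-m}\langle u\rangle^{-1}$. All three terms are finite because $\gamma<2\leq2m-1$.

Integrating $\Phi_u$ from the axis at fixed $v$ now gives $\|\Phi\|\lesssim u^{-\delta}$ for $u\geq1$. For $r\geq t/2$, the Sobolev inequality on the sphere yields (3.5).

For $r\leq t/2$, we have $\int_{r\leq3t/4}|Z^Ih|^2\,d^{d-1}x\lesssim t^{1-2\delta}$ and $t|\partial\phi|\lesssim\sum|Z\phi|$ at large $t$. The scaled Sobolev inequality gives $|Z^Ih|\lesssim t^{-m-\delta}$, which completes the proof.

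## B Proof of eq. (3.8)

Consider the wave zone $t\geq1$, $t/2\leq r\leq2t$, and set $k=(1,\hat x)$. For $\Phi=r^mh$, equations (A.3), (3.5) and (3.6) give

$$
|\Phi_{uv}|\lesssim\rho^{-2}w^{-\delta}+\rho^{-m}w^{-2-2\delta}.
$$

Integrating in $v$ shows that $N$ exists, that $|N|\lesssim\langle u\rangle^{-1-\delta}$, and that

$$
\partial_\alpha h_{\mu\nu}=-r^{-m}k_\alpha N_{\mu\nu}+O\big(\rho^{-m-1/2}w^{-1/2-\delta}\big). \tag{B.1}
$$

The same argument applies to angular derivatives, so $\mathcal F^+$ is smooth.

The limit of (3.2) is $k^\mu N_{\mu\nu}=\frac12k_\nu N^\alpha_\alpha$. In a null frame this says $N_{kk}=N_{kA}=\delta^{AB}N_{AB}=0$. It follows that

$$
\tfrac14(N^\alpha_\alpha)^2-\tfrac12N^{\alpha\beta}N_{\alpha\beta}=-\tfrac12N_{AB}N^{AB}.
$$

Since $N_{kk}=0$, integrating (B.1) at fixed $v$ from $r=2t$ gives $|h_{kk}|\lesssim\rho^{-m-\delta}$. Up to tangential derivatives and cubic terms, the quasilinear term in (3.1) is $-h_{kk}\partial_t^2h$, so it is of lower order. The null forms vanish on the leading term of (B.1). Altogether,

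$$
S_{\mu\nu}=\frac{N_{AB}N^{AB}}{32\pi G_N\,r^{2m}}\,k_\mu k_\nu+O\big(\rho^{-2m-\delta}w^{-2-\delta}\big). \tag{B.2}
$$

Elsewhere in $t\geq0$ we have $w\sim\rho$, and all of $S$ obeys this error bound.

For a test function $\varphi$, we have $\int S^\lambda\varphi=\lambda^{-1}\int d^dy\,S(y)\varphi(y/\lambda)$. The error in (B.2) contributes $O(\lambda^{-\delta})$. With $r=\lambda s$, the main term is

$$
\frac1{32\pi G_N}\int ds\,du\,d\Omega\;N_{AB}N^{AB}\,k_\mu k_\nu\;\varphi\big(s+u/\lambda,\,s\omega\big),
$$

over a domain that exhausts $s>0$, $u\in\mathbb R$. Dominated convergence gives $T^+$. Time reversal gives $T^-$.

## C Proof of eq. (4.4)

Along a timelike line, $t\pm r$ increase at a rate bounded below, so $\int d\tau\,w^{-1-\delta}\lesssim1$. Also $\rho\gtrsim\langle b_\perp\rangle$. Equation (3.6) then gives $|\Sigma|\lesssim\langle b_\perp\rangle^{-2m}$, and rescaling gives the first bound.

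For a null line, take $t+x^{d-1}=\lambda$, $\tau=t-x^{d-1}$ and $B=|x_\perp|$. Then

$$
\rho\sim\lambda+B+|\tau|,\qquad w\sim1+\frac{|\lambda\tau-B^2|}{\rho}.
$$

Let $\tau_*=\lambda+B^2/\lambda$. Where $|\tau-B^2/\lambda|\leq\tau_*/2$, we have $\rho\sim\tau_*$. This region contributes $O(\tau_*^{1-2m}/\lambda)$ to $\int d\tau\,\rho^{-2m}w^{-2}$.

On the rest of the line, $w\gtrsim\lambda$ and $w\gtrsim\lambda\tau_*/\rho$. The contribution is $O(\lambda^{-2}\tau_*^{-1}(\lambda+B)^{2-2m})$. Since $2m\geq3$, both contributions are $O(\lambda^{-2m}\langle B/\lambda\rangle^{-3})$, which gives the second bound.

## D Proof of eq. (4.6)

Let $H^{\mu\nu}=g^{\mu\nu}-\eta^{\mu\nu}=-h^{\mu\nu}+O(h^2)$, which also obeys (3.5). The geodesic equations are

$$
\dot x^\mu=p^\mu+H^{\mu\nu}p_\nu,\qquad \dot p_\mu=-\tfrac12\partial_\mu H^{\alpha\beta}p_\alpha p_\beta .
$$

The variables $z=((x-\tau p)/\lambda,\,p)$ obey $\dot z=X(z,\tau)$, where

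$$
X=\Big(\lambda^{-1}\big(H^{\mu\nu}p_\nu+\tfrac\tau2\,\partial^\mu H_{pp}\big),\ -\tfrac12\partial_\mu H_{pp}\Big).
$$

**First estimate.** For $z$ near its incoming value $z_{\rm in}$, we have $\rho\sim\lambda+|\tau|$ and

$$
|\partial_z^jX|\lesssim\lambda^{-1}\rho^{-m}w^{-\delta}(\rho/w)^{j+1},\qquad \int d\tau\,|\partial_z^jX|\lesssim\lambda^{j-m}. \tag{D.1}
$$

The integral is estimated as in Appendix C, since the curve is uniformly timelike. Fix $K$ so that $w\sim\rho$ for $|\tau|\geq K\lambda$. That region contributes only $O(\lambda^{-m-\delta})$ to (D.1).

The equation $z=z_{\rm in}+\int_{-\infty}^\tau X$ therefore has a unique solution. It satisfies $z-z_{\rm in}=O(\lambda^{-m})$ and has a limit $z_{\rm out}$.

**Improved estimate.** The first estimate alone would leave an error of Coulombic size. To improve it, let $M_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu$ and use the identity

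$$
\partial_\nu H=\frac{x_\nu}{x\cdot\dot x}\,\frac{dH}{d\tau}+\frac{\dot x^\mu M_{\mu\nu}H}{x\cdot\dot x}.
$$

On the two intervals where $w\leq\epsilon\lambda$, with $\epsilon$ small and fixed, we have $|x\cdot\dot x|\sim\lambda$. Insert the identity in $\dot p_\nu$ and integrate the first term by parts. The $\tau$-derivative of its coefficient is $O(\lambda^{-1}+|\partial H|)$. Outside these intervals, estimate $\dot p$ directly. For $|\tau|\leq K\lambda$ this gives

$$
|p-p_{\rm in}|\lesssim\lambda^{-m}w^{-\delta},\qquad |x-b-\tau p_{\rm in}|\lesssim\lambda^{1-m-\delta}.
$$

The displacement tends to zero, so $w$ is comparable on the geodesic and on the straight line. Viewing $X$ as a function of $(x,p,\tau)$, we find

$$
|X(z,\tau)-X(z_{\rm in},\tau)|\lesssim\lambda^{1-2m-\delta}w^{-1-\delta}.
$$

For $|\tau|\geq K\lambda$, the integral of this difference is $O(\lambda^{-2m-\delta})$. Replacing $H$ by $-h$ costs $O(\lambda^{-2m})$. Since $1-2m=3-d$, we conclude that

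$$
z_{\rm out}-z_{\rm in}=\big(-\lambda^{-1}\partial_p\chi,\ \partial_b\chi\big)+O(\lambda^{3-d-\delta}). \tag{D.2}
$$

**Derivatives.** Up to affine changes of $\tau$, varying $z_{\rm in}$ is equivalent to keeping it fixed and applying a Lorentz transformation and a dilation to $H$. Derivatives of $X$ in these group parameters obey (D.1).

Differentiate the integral equation in the parameters. A term containing $\partial_z^jX$ comes with $j$ derivatives of $z$. By induction and Grönwall's inequality these are all $O(\lambda^{-m})$, because $\lambda^{j-m}\lambda^{-jm}\leq\lambda^{-m}$.

The remainder in (D.2) is thus bounded in every $C^j$ norm. Interpolating with its $C^0$ bound shows that it is $o(\lambda^{3-d})$ in every $C^j$ norm.

For masses released at $t=0$, the proof is the same with the integrals starting at $\tau=0$. Rotations and dilations act transitively on the starting points.

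## E Proof of eqs. (4.7) and (4.9)

Take $b=(0,\vec x)$ and $p=(1,\vec\beta)$. To first order in $\vec\beta$,

$$
\chi^+=8\pi G_N\int d\Omega\,\mathcal F^+(1-2\omega\cdot\vec\beta)\int_0^\infty ds\,G_{d-1}\big(\vec x-s(\omega-\vec\beta)\big).
$$

Let $\vec\beta_T$ be the part of $\vec\beta$ tangent to the sphere. To this order, $\omega-\vec\beta=(1-\omega\cdot\vec\beta)(\omega-\vec\beta_T)$. Rescale $s$, and integrate by parts on the sphere using $D\cdot\vec\beta_T=-(d-2)\,\omega\cdot\vec\beta$. Equation (2.4) then gives

$$
\chi^+=8\pi G_N\,r^{4-d}L_1^{-1}\Big[\mathcal F^++\vec\beta\cdot\big(D\mathcal F^+-(d-1)\hat x\,\mathcal F^+\big)\Big].
$$

Taking $\vec V=\nabla\chi^+$ and $\vec a=-\partial\chi^+/\partial\vec\beta$ proves (4.7).

Now let $\hat{\mathcal F}=Y$ be a harmonic of degree $\ell\geq2$, and put $\ell'=\ell+d-3$. On $Y$,

$$
\Lambda=\ell\ell',\qquad L_1=(\ell+1)(\ell'-1),\qquad L_2=(\ell+2)(\ell'-2).
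$$

The Cartesian components of $Y^-=DY+\ell\hat xY$ and $Y^+=DY-\ell'\hat xY$ are harmonics of degrees $\ell-1$ and $\ell+1$. On them, $L_1$ equals $\ell(\ell'-2)$ and $(\ell+2)\ell'$ respectively. Moreover,

$$
DY-(d-1)\hat xY=\frac{(\ell-2)Y^-+(\ell'+2)Y^+}{\ell+\ell'} .
$$

Substituting in (4.7) yields

$$
\frac{\vec a}{8\pi G_N}=r^{4-d}\Big[\frac{d-3}{L_2}\hat xY-\frac{\Lambda-4}{\Lambda L_2}DY\Big],\qquad
\frac{\vec V}{8\pi G_N}=r^{3-d}\Big[-\frac{d-4}{L_1}\hat xY+\frac1{L_1}DY\Big].
$$

The symmetrized gradient of $r^s(\alpha\hat xY+\beta DY)$ has $rr$, $rA$ and $AB$ components equal to $r^{s-1}$ times

$$
s\alpha Y,\qquad \tfrac12\big(\alpha+(s-1)\beta\big)D_AY,\qquad \alpha\,\delta_{AB}Y+\beta D_AD_BY .
$$

Adding the two contributions to (4.8) gives (4.9). Their traces are $\pm8\pi G_Nr^{3-d}Y$ and cancel.

## F Data with anisotropic emission

Since $d-1\geq4$, there is a constant algebraic Weyl tensor $C_{ikjl}$ on $\mathbb R^{d-1}$ and a unit vector $n$ with $C_{ikjl}n^kn^l\neq0$. For smooth $f$ of compact support, $\kappa_{ij}=C_{ikjl}\partial_k\partial_lf$ is transverse and traceless.

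Take the spatial metric $\psi^{4/(d-3)}\delta_{ij}$ and the extrinsic curvature $\epsilon\psi^{-2}\kappa_{ij}$. The constraints reduce to

$$
\frac{4(d-2)}{d-3}\nabla^2\psi=-\epsilon^2|\kappa|^2\,\psi^{-(3d-5)/(d-3)} .
$$

For small $\epsilon$, iteration gives a solution $\psi=1+O(\epsilon^2\langle r\rangle^{3-d})$, harmonic outside the support of $f$. Choose lapse $\psi^{-2}$ and zero shift, and fix $\partial_tg_{0\mu}$ by the harmonic gauge condition. These data satisfy the assumptions of Section 3.1, because $h^M$ obeys the linear gauge condition.

The linearized solution is purely spatial:

$$
h^{(1)}_{ij}=-2C_{ikjl}\partial_k\partial_l\phi,\qquad \Box\phi=0,\qquad (\phi,\partial_t\phi)|_{t=0}=(0,f).
$$

By (2.1), its curvature is $O(t^{-d-2})$ at fixed $\vec x$.

The difference $h-\epsilon h^{(1)}$ has data and source of order $\epsilon^2$. The linear estimates of Appendix A show that it obeys (3.5) with a constant $O(\epsilon^2)$. Hence $\mathcal F^+=\epsilon^2\mathcal F^{(1)}+O(\epsilon^3)$, where the flux of the free wave is

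$$
\mathcal F^{(1)}(\omega)\propto\big|C_{ikjl}\,\omega^k\omega^l\big|^2\int_0^\infty d\nu\,\nu^{d+2}\,|\tilde f(\nu\omega)|^2
$$

and $\tilde f$ is the Fourier transform of $f$.

Choose $f=f_0(\vec x)\cos(\nu_0\,n\cdot\vec x)$ with $f_0\neq0$. As $\nu_0\to\infty$, the normalized flux concentrates at $\omega=\pm n$, so its trace-free quadrupole along $n$ tends to $1-1/(d-1)>0$. Fixing a large $\nu_0$, we obtain $Q_{ij}n^in^j>0$ for all sufficiently small $\epsilon>0$.
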